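\documentclass[a4paper, 12pt, notitlepage]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sS}{\mathscr{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Galois representations of prime conductor]{Counting mod 7 and mod 5 Galois representations of prime conductor}
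\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There are $O(X^{5/3+\epsilon})$ irreducible representations $G_\bQ\to\GL_2(\bF_7)$ with cyclotomic determinant and prime conductor at most $X$, and $O(X^{4/3+\epsilon})$ such representations over $\bF_5$. Both bounds save a power of $X$ over the bound given by modularity.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $\ell$ and let $\omega$ be the mod $\ell$ cyclotomic character. Continuous irreducible representations
\begin{equation}\label{rho}
\rho: G_\bQ\to\GL_2(\bF_\ell),\qquad \det\rho=\omega,
\end{equation}
arise from the $\ell$-torsion of elliptic curves, and more generally from newforms of weight two reduced at a prime of degree one. Only finitely many have a given set of ramified primes. Fix a finite set of primes $S$ containing $\ell$. For a prime $N\notin S$, let $r_\ell(N)$ be the number of isomorphism classes of irreducible $\rho$ as in (\ref{rho}) which are unramified outside $S\cup\{N\}$ and have conductor exponent one at $N$. The last condition says that the inertia group at $N$ has image of order $\ell$. No condition is imposed at $S$.

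Bhargava's heuristics \cite{B07} predict that $r_\ell(N)$ is bounded on average, see Lipnowski \cite{L16}. For $\ell=2$ one is counting cubic fields, and the theorem of Davenport and Heilbronn \cite{DH71} gives $\sum_{N\le X}r_2(N)\ll X$. For $\ell\geq5$ the image of $\rho$ is not solvable, and the best earlier bound known to us comes from Serre's conjecture. By the theorem of Khare and Wintenberger \cite{KW09}, $\rho$ arises from a newform of bounded weight, trivial character and level $O(N)$. Counting dimensions gives $r_\ell(N)\ll N$, so that
\begin{equation}\label{modular_bound}
\sum_{N\le X}r_\ell(N)\ll\frac{X^2}{\log X}.
\end{equation}
Alberts \cite{A26} develops this argument for general ramification.

We improve the exponent in (\ref{modular_bound}) for the two primes $\ell\ge 5$ at which $\PSL_2(\bF_\ell)$ has an irreducible complex representation of dimension three. Sums over $N$ always run over primes.

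\begin{theorem}\label{main_theorem}
For every $\epsilon>0$,
\begin{equation}
\sum_{N\le X}r_7(N)\ll_{S,\epsilon}X^{\frac53+\epsilon},\qquad
\sum_{N\le X}r_5(N)\ll_{S,\epsilon}X^{\frac43+\epsilon}.
\end{equation}
\end{theorem}

Let $m_\ell(N)$ be the number of ring homomorphisms to $\bF_\ell$ from the algebra generated by the Hecke operators $T_p$, $p\nmid\ell N$, on $S_2(\Gamma_0(N))$. Such a homomorphism is determined by a semisimple representation over $\bF_\ell$ of determinant $\omega$, unramified outside $\ell N$ and with unipotent inertia at $N$. Only $O(1)$ of these are unramified at $N$, and the others are irreducible. Hence $m_\ell(N)\le r_\ell(N)+O(1)$. The space $S_2(\Gamma_0(N))$ has dimension $N/12+O(1)$, so the following shows that few of its mod $\ell$ eigensystems take values in the prime field.

\begin{corollary}
For every $\epsilon>0$, and all primes $N$ outside a set of relative density zero, $m_7(N)\le N^{2/3+\epsilon}$ and $m_5(N)\le N^{1/3+\epsilon}$.
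\end{corollary}

The proof of Theorem \ref{main_theorem} attaches to $\rho$ a lattice of rank three, and evaluates Klein's invariants at a short vector. This gives an integral solution of
\begin{equation}\label{norm_equation}
w^2=\prod_{j=1}^3\bigl(c-N\theta_j(a,b)\bigr),\qquad a\ll N^{\frac{\ell-3}{6}},\quad b\ll N.
\end{equation}
The lattice is chosen so that the $\theta_j$ do not depend on $N$. One may then fix $(a,b)$ and treat $N$ as an unknown. The cubic algebra generated by $\theta$ turns out to be the $2$-division algebra of an elliptic curve, which is $y^2=x^3-ax+b$ when $\ell=7$. A gap principle shows that there are few solutions with $c-N\theta$ in a given square class, and known averages of $2$-Selmer groups bound the number of classes.

\begin{rem}
Theorem \ref{main_theorem} falls short of the predicted order $X/\log X$. The exponent $(\ell+3)/6$ comes from counting all pairs $(a,b)$ in (\ref{norm_equation}), although most should carry no solution. Composite conductors are not treated. The argument normalizes the inertia at $N$ by conjugating $\rho$, and in general this cannot be done at several primes at once.
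\end{rem}

\subsection*{Related work}
Bounding the number of fields by evaluating invariants at a short vector is the method of Schmidt \cite{S95}, extended to general groups by Ellenberg and Venkatesh \cite{EV06} and Dummit \cite{D18}. Twists of the Klein quartic by mod $7$ representations were studied by Halberstadt and Kraus \cite{HK03} and by Poonen, Schaefer and Stoll \cite{PSS07}. Sorting the solutions of a hyperelliptic equation by square classes goes back to Siegel, and was made uniform by Evertse and Silverman \cite{ES86}. For the analogous counting problem for complex representations of prime conductor, see Duke \cite{D95} and Bhargava and Ghate \cite{BG09}.

\section{Background}

From now on $\ell\in\{5,7\}$ and $\zeta=e^{2\pi i/\ell}$. Implied constants may depend on $S$ and $\epsilon$. Fix embeddings of $\Qbar$ in $\bC$ and in each $\Qbar_p$, and write $\|\cdot\|_\infty$, $\|\cdot\|_p$ for the resulting sup norms on $\Qbar^3$. Valuations above $p$ are normalized so that $p$ has valuation $1$.

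\subsection{Klein's invariants}
The facts recalled here are classical. See \cite{K84} and \cite[\S2.2]{N15} for $\ell=5$, and \cite{K79}, \cite{W99}, \cite{E99} for $\ell=7$. For $\ell=5$ set
\begin{align}
F&=x_1^2+x_2x_3,\\ \notag
H&=8x_1^4x_2x_3-2x_1^2x_2^2x_3^2+x_2^3x_3^3-x_1(x_2^5+x_3^5),
\end{align}
and for $\ell=7$ set
\begin{align}
F&=x_1^3x_2+x_2^3x_3+x_3^3x_1,\\ \notag
H&=5x_1^2x_2^2x_3^2-x_1x_2^5-x_2x_3^5-x_3x_1^5.
\end{align}
Let $\Gamma$ be the subgroup of $\SL_3(\bC)$ fixing $F$ and $H$. It is isomorphic to $\PSL_2(\bF_\ell)$, acts irreducibly, lies in $\SL_3(\bQ(\zeta))$, and is stable under $G_\bQ$. It contains
\begin{equation}\label{tau}
\tau=\diag(\zeta^{k_1},\zeta^{k_2},\zeta^{k_3}),\qquad
(k_1,k_2,k_3)=\begin{cases}(5,3,2),&\ell=5,\\(3,5,6),&\ell=7.\end{cases}
\end{equation}
Note that $0<k_i\le\ell$, $\sum k_i=2\ell$ and $\min k_i=(\ell-1)/2$.

The group $W=\pm\Gamma$ is generated by its $3\ell$ reflections. Its ring of invariants is freely generated by $F$, $H$ and a third form $C$, of degrees $\ell-3$, $6$ and $2\ell$. The product $J$ of linear forms defining the mirrors is a $\Gamma$-invariant of degree $3\ell$. With the classical normalizations $C$ and $J$ have integer coefficients, and
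\begin{equation}\label{syzygy}
J^2=P(F,H;C),
\end{equation}
where for $\ell=5$
\begin{align}
P(a,b;t)={}&t^3+(64a^5-80a^2b)t^2+(720ab^3-640a^4b^2)t\\ \notag
&+1600a^3b^4-1728b^5,
\end{align}
and for $\ell=7$
\begin{align}
P(a,b;t)={}&t^3-88a^2bt^2+(1008ab^4+1088a^4b^2-256a^7)t\\ \notag
&+1728b^7-60032a^3b^5+22016a^6b^3-2048a^9b.
\end{align}
This polynomial is homogeneous when $a,b,t$ have weights $\ell-3,6,2\ell$. For $\ell=5$ we also use the identity
\begin{equation}\label{six_lines}
F^3-H=x_1\prod_{\nu=0}^4(x_1+\zeta^\nu x_2+\zeta^{-\nu}x_3).
\end{equation}

The roots of $P$ can be expressed through those of a much simpler cubic. Put
\begin{align}\label{g_theta}
g(u)&=u^3-2au^2+b,&\theta(u)&=20au^4-12u^5&&(\ell=5),\\ \notag
g(u)&=u^3-au+b,&\theta(u)&=32abu^2+(12b^2-16a^3)u+8a^2b&&(\ell=7).
\end{align}
Let $u_1,u_2,u_3$ be the roots of $g$, and $\theta_j=\theta_j(a,b)=\theta(u_j)$. A computation with Newton's identities gives
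\begin{equation}
P(a,b;t)=(t-\theta_1)(t-\theta_2)(t-\theta_3).
\end{equation}
The discriminant of $P$ in $t$ is
\begin{equation}\label{disc}
\Delta(a,b)=\begin{cases}
2^{12}\,b^5(32a^3-27b)^3(a^3-b)^2,&\ell=5,\\
2^{12}\,(4a^3-27b^2)^3(4a^3+b^2)^4,&\ell=7.
\end{cases}
\end{equation}
Each component of $\Delta=0$ has a parameter $s$ in terms of which
\begin{equation}\label{double_root}
P(a,b;t)=(t-\alpha s^\ell)^2(t-\alpha's^\ell).
\end{equation}
The values are as follows, with $m$ the exponent of the component in (\ref{disc}).
\begin{equation}\label{table}
\begin{array}{c|c|r|r|c}
\ell&(a,b)&\alpha&\alpha'&m\\ \hline
5&(s,0)&0&-64&5\\
5&(3s,32s^3)&3072&1344&3\\
5&(s,s^3)&4&8&2\\
7&(3s^2,2s^3)&-48&1680&3\\
7&(-s^2,2s^3)&144&-112&4
\end{array}
\end{equation}
In particular, $P$ has a triple root only when $a=b=0$. If $a,b$ are integers, so is $s$.

The double roots correspond to the multiple points of the arrangement of mirrors. We need only that, when $m\ge3$ and $s\neq0$, a vector with invariants $(a,b,\alpha s^\ell)$ lies on at least three mirrors. Indeed, near the image of a vector on exactly one or two mirrors, the surface $P=0$ is smooth or has normal crossings, and a double root there would give $m=1$ or $m=2$.

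The coefficients of
\begin{equation}\label{orbit_poly}
\prod_{\gamma\in W}\bigl(Y-\lambda\cdot\gamma x\bigr),
\end{equation}
as a polynomial in $Y$ and $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, are polynomials in $F,H,C$. Enlarging $S$ is harmless for Theorem \ref{main_theorem}. So we assume that $2,3\in S$, and that these polynomials, the elements of $W$ and the linear factors of $J$ are integral outside $S$. Then for $p\notin S$, a vector over $\Qbar_p$ with integral invariants is integral, and $F,H,C$ separate the orbits of $W$ on $\overline{\bF}_p^3$.

\subsection{Selmer groups}
For integers $a,b$ with $\Delta(a,b)\ne0$, let $E=\bQ[u]/(g)$. This is an \'etale cubic algebra, generated by the integral element $\theta=\theta(u)$. It is the $2$-division algebra of the elliptic curve
\begin{equation}
A_{a,b}:\quad\begin{cases}y^2+4axy+2by=x^3,&\ell=5,\\ y^2=x^3-ax+b,&\ell=7.\end{cases}
\end{equation}
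For $\ell=5$ this holds because the points of order two satisfy $x^3+(2ax+b)^2=0$, so that $u=2a+b/x$ has $x=-u^2$ and $g(u)=0$. In both cases $A_{a,b}$ has good reduction at the primes not dividing $\Delta(a,b)$.

Bhargava and Shankar \cite{BS15} proved that the $2$-Selmer group has bounded average size in the family $y^2=x^3+a_4x+a_6$. Bhargava and Ho proved the same for $y^2+a_1xy+a_3y=x^3$. Both statements appear in \cite[Theorem 1.1(a),(f)]{BH22}, with the averages taken over all nonsingular integral equations ordered by $\max|a_i|^{12/i}$. Thus for $T\ge1$,
\begin{equation}\label{selmer_average}
\sum_{\substack{|a|\le T^{\ell-3},\ |b|\le T^6\\ \Delta(a,b)\ne0}}|\Sel_2(A_{a,b})|\ll T^{\ell+3}.
\end{equation}

Let $\sK(a,b)$ be the group of classes in $E^\times/E^{\times2}$ which have square norm, and even valuation at every prime not dividing $\Delta(a,b)$.

\begin{lemma}\label{class_lemma}
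For $T\ge1$,
\begin{equation}
\sum_{\substack{|a|\le T^{\ell-3},\ |b|\le T^6\\ \Delta(a,b)\ne0}}|\sK(a,b)|\ll T^{\ell+3+\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
The classes of square norm form the group $H^1(\bQ,A_{a,b}[2])$. A prime $p\nmid\Delta(a,b)$ is odd and of good reduction, so the Selmer condition at $p$ is that the class be unramified. This holds on $\sK(a,b)$. At each remaining place the local cohomology group has order $O(1)$. By the divisor bound, $|\sK(a,b)|\ll T^\epsilon|\Sel_2(A_{a,b})|$. Now apply (\ref{selmer_average}).
\end{proof}

\section{Counting representations}

Let $\rho$ be counted by $r_\ell(N)$, and let $\bar\rho$ be its projectivization. The image of $\rho$ is irreducible and has order divisible by $\ell$, so it contains $\SL_2(\bF_\ell)$ \cite[Proposition 15]{S72}.

Identify $\Gamma$ with $\PSL_2(\bF_\ell)$, and hence $\operatorname{Aut}(\Gamma)$ with $\PGL_2(\bF_\ell)$. The action of $G_\bQ$ on matrix entries gives a homomorphism $\rho_0:G_\bQ\to\PGL_2(\bF_\ell)$, trivial on $G_{\bQ(\zeta)}$. The automorphism $\rho_0(\sigma)$ carries $\tau$ to $\tau^{\omega(\sigma)}$, so it is inner exactly when $\omega(\sigma)$ is a square. Since $\det\rho=\omega$, we may write
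\begin{equation}
\bar\rho(\sigma)=z(\sigma)\rho_0(\sigma),\qquad z(\sigma)\in\Gamma.
\end{equation}
Then $z$ is a cocycle, and by Hilbert's Theorem 90
\begin{equation}
V=\{x\in\Qbar^3: z(\sigma)\sigma(x)=x\text{ for all }\sigma\in G_\bQ\}
\end{equation}
is a $\bQ$-form of $\Qbar^3$. The invariants $F,H,C,J$ take rational values on $V$.

Let $\pi=N^{1/\ell}$. For $\sigma$ in the inertia group at $N$, write $\sigma(\pi)=\zeta^{n(\sigma)}\pi$. Then $z(\sigma)=z_0^{n(\sigma)}$ for some $z_0$ of order $\ell$. All elements of order $\ell$ are conjugate in $\PGL_2(\bF_\ell)$. Conjugating $\rho$ at the outset, we may therefore assume that
\begin{equation}\label{normalization}
z_0=\tau^{-1}.
\end{equation}

\begin{lemma}\label{generic_lemma}
Let $x\in V$ be non-zero. Then $x$ has trivial stabilizer in $\Gamma$, $J(x)\neq0$ and $(F(x),H(x))\ne(0,0)$. If $\ell=5$, then $F(x)^3\ne H(x)$.
\end{lemma}

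\begin{proof}
The restriction of $z$ to $G_{\bQ(\zeta)}$ maps onto $\Gamma$, so the conjugates of $x$ over $\bQ(\zeta)$ make up the orbit $\Gamma x$. This orbit spans, so $x$ lies in no plane defined over $\bQ(\zeta)$. Hence $J(x)\ne0$, and the last claim follows from (\ref{six_lines}).

Since $\Gamma\subset\SL_3(\bQ(\zeta))$, conjugate lines have the same stabilizer. So the stabilizer of the line through $x$ is a proper normal subgroup of $\Gamma$, and is trivial. The orbit of this line then has at least $60$ elements, while $F=H=0$ has at most $24$ projective solutions.
\end{proof}

\begin{lemma}\label{short_lemma}
There is $x\in V$ such that $\|x\|_\infty\ll N^{2/3}$, $\|x\|_p=1$ for $p\notin S\cup\{N\}$, $p^{-1}<\|x\|_p\le1$ for $p\in S$, and
\begin{equation}\label{at_N}
x_i\in\pi^{k_i}\zed_N^{\ur},\qquad i=1,2,3.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice of $x\in V$ with $\|x\|_p\le1$ for all $p$ and $\|x\|_N<1$. Since $\Gamma\subset\SL_3$, the determinant $d$ of a basis of $\Lambda$ is rational. We compute it locally.

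For $p\notin S$, the twisted action $x\mapsto z(\sigma)\sigma(x)$ of $G_{\bQ_p}$ preserves $\|\cdot\|_p$. If also $p\neq N$, then $z$ is trivial on inertia, and unramified descent gives $\Lambda\otimes\zed_p^{\ur}=(\zed_p^{\ur})^3$. So $d$ is a unit at $p$.

At $N$, by (\ref{normalization}), the vectors fixed by the twisted action of inertia are those with $x_i\in\pi^{k_i}\bQ_N^{\ur}$. Since $0<k_i\le\ell$, unramified descent gives $\Lambda\otimes\zed_N^{\ur}=\bigoplus_i\pi^{k_i}\zed_N^{\ur}$. So $d$ has valuation $\sum k_i/\ell=2$ at $N$.

At $p\in S$ and at infinity, there are finitely many possibilities for the restriction of $z$. Hence there are finitely many for the module $\Lambda\otimes\zed_p\subset\Qbar_p^3$ and for the space $V\otimes\bR\subset\bC^3$.

It follows that $|d|\ll N^2$, and that $\Lambda$ has covolume $O(N^2)$ in $V\otimes\bR$. By Minkowski's theorem $\Lambda$ has a primitive vector $x$ with $\|x\|_\infty\ll N^{2/3}$. Primitivity gives the lower bounds for $\|x\|_p$.
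\end{proof}

We now pass from representations to integers.

\begin{proposition}\label{reduction_prop}
There is an integer $M\geq1$, depending only on $S$, such that for large $X$
\begin{equation}
\sum_{X<N\le2X}r_\ell(N)\ll|\sS|+X^{1+\epsilon},
\end{equation}
where $\sS$ is a set of integer quadruples $(N,a,b,c)$, with $X<N\le2X$ prime, having the following properties.
\begin{enumerate}
\item[(i)] $a\ll X^{(\ell-3)/6}$, $b\ll X$, $c\ll X^{1+\ell/3}$ and $(a,b)\ne(0,0)$.
\item[(ii)] $N\nmid c$ and $\gcd(a,b,c)\mid M$.
\item[(iii)] $\prod_j(c-N\theta_j(a,b))$ is the square of a non-zero integer $w$.
\item[(iv)] If $\Delta(a,b)=0$, then $(a,b)$ belongs to a row of (\ref{table}) with $m\ge3$. Moreover, every prime $p\notin S$ which divides $v=c-\alpha Ns^\ell$ satisfies $p^3\mid v$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $\rho$ choose $x$ as in Lemma \ref{short_lemma}. Its invariants are integers. By (\ref{at_N}), an invariant of degree $e$ has valuation at least $e(\ell-1)/(2\ell)$ at $N$. Rounding up, we may write
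\begin{equation}\label{abc}
\bigl(F(x),H(x),C(x),J(x)\bigr)=\bigl(N^{\frac{\ell-3}2}a,\ N^3b,\ N^{\ell-1}c,\ N^{\frac{3(\ell-1)}2}w\bigr)
\end{equation}
with $a,b,c,w\in\zed$. By homogeneity $\theta_j(F(x),H(x))=N^\ell\theta_j(a,b)$. So (i) and (iii) follow from (\ref{syzygy}), Lemma \ref{generic_lemma} and the bound for $\|x\|_\infty$.

The quadruple $(N,a,b,c)$ determines $x$ up to $W$. By Lemma \ref{generic_lemma}, $x$ determines $z$, and hence $\bar\rho$. In turn $\bar\rho$ determines $\rho$ up to a quadratic twist unramified outside $S\cup\{N\}$. So each quadruple arises from $O(1)$ representations.

Suppose first that $N\mid c$. Then $F,H,C$ all have positive valuation at the integral vector $\pi^{-(\ell-1)/2}x$, so this vector reduces to zero. By (\ref{tau}) and (\ref{at_N}), every $x_i$ then has valuation at least $5/7$ if $\ell=7$, and at least $3/5$ if $\ell=5$.

For $\ell=7$ this gives $N^3\mid F(x)\ll N^{8/3}$ and $N^5\mid H(x)\ll N^4$. For large $N$ both vanish, contrary to Lemma \ref{generic_lemma}. For $\ell=5$ and large $N$ it gives $F(x)=0$, $H(x)=N^4b'$ and $C(x)=N^6c'$, with integers $0\ne b'\ll1$ and $c'\ll N^{2/3}$. Now (\ref{syzygy}) reads
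\begin{equation}
y^2+1728\,b'^5N^2=c'^3,\qquad y=J(x)/N^9\in\zed.
\end{equation}
For fixed $b'$ and $c'\neq0$, this binary quadratic equation has $O(X^\epsilon)$ solutions $(y,N)$ with $N\le 2X$. The case $c'=0$ gives $O(X)$ quadruples. So the quadruples with $N\mid c$ number $O(X^{1+\epsilon})$. Let $\sS$ consist of the others.

For $p\notin S\cup\{N\}$ the reduction of $x$ is non-zero, so $p\nmid\gcd(a,b,c)$. For $p\in S$, (\ref{orbit_poly}) shows that each $x_i$ satisfies a fixed monic equation whose lower coefficients are polynomials in $F(x),H(x),C(x)$ without constant term. Since $\|x\|_p>p^{-1}$, the power of $p$ dividing $\gcd(a,b,c)$ is bounded. This proves (ii).

Finally, suppose $\Delta(a,b)=0$. Lemma \ref{generic_lemma} excludes the row with $m=2$. Let $p\notin S$ divide $v$. By (ii), $p\ne N$ and $p\nmid s$. Take a vector $x'$ over $\Qbar_p$ with invariants $(F(x),H(x),\alpha(Ns)^\ell)$. It is integral and lies on at least three mirrors. Its invariants are congruent to those of $x$, so the reductions of $x$ and $x'$ lie in one orbit of $W$. Hence at least three linear factors of $J$ have positive valuation at $x$. Their values lie in $\bQ_p^{\ur}$, so $p^3\mid w$. On the other hand, by (\ref{double_root}),
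\begin{equation}\label{singular_equation}
w^2=v^2\bigl(v+(\alpha-\alpha')Ns^\ell\bigr).
\end{equation}
The last factor is prime to $p$, since $\alpha-\alpha'$ has no prime factor other than $2$ and $3$. Thus $p^3\mid v$.
\end{proof}

Say that a quadruple in $\sS$ has size $T$, where $T$ is a power of $2$, if
\begin{equation}
T\le\max\left(|a|^{\frac1{\ell-3}},\ |b|^{\frac16},\ |c/N|^{\frac1{2\ell}}\right)<2T.
\end{equation}
By (i), $1\le T\ll X^{1/6}$. The next lemma is the gap principle.

\begin{lemma}\label{gap_lemma}
Fix $a,b$ with $\Delta(a,b)\ne0$, and fix a class in $E^\times/E^{\times2}$. The number of $(N,a,b,c)\in\sS$ of size $T$ for which $c-N\theta$ lies in this class is
\begin{equation}
\ll X^\epsilon\left(1+X^{\frac12}T^{-\ell}\right).
\end{equation}
\end{lemma}

\begin{proof}
A subscript $j$ denotes the image of an element of $E$ under $\theta\mapsto\theta_j$. Fix $\xi$ in the class, and fix square roots $\sqrt{\xi_j}$. For each point $(c,N)$ being counted, choose $\gamma\in E^\times$ with $c-N\theta=\xi\gamma^2$, and put $r_j=\gamma_j\sqrt{\xi_j}$. The $r_j$ are algebraic integers. They lie in a field $K$ of bounded degree which contains the $\theta_j$ and does not depend on the point. They satisfy
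\begin{equation}\label{difference}
r_j^2=c-N\theta_j,\qquad (r_j-r_k)(r_j+r_k)=-N(\theta_j-\theta_k).
\end{equation}

Given a second point $(c',N')$, let $\beta=\xi\gamma\gamma'\in E$, so that $\beta_j=r_jr_j'$. Let $\kappa\in\bQ$ be the coefficient of $\theta^2$ when $\beta$ is written in the basis $1,\theta,\theta^2$. If $\kappa=0$, then the quadratic $(c-NY)(c'-N'Y)$ agrees with the square of a linear polynomial at $Y=\theta_1,\theta_2,\theta_3$, and hence identically. Then $c/N=c'/N'$, and the two points coincide by (ii). It therefore suffices to divide the points into $O(X^\epsilon(1+X^{1/2}T^{-\ell}))$ sets such that $\kappa=0$ for any two points of the same set.

Introduce the divided differences $\beta_{jk}=(\beta_j-\beta_k)/(\theta_j-\theta_k)$. One has
\begin{equation}\label{first_difference}
2\beta_{jk}=\frac{(r_j-r_k)(r_j'+r_k')+(r_j+r_k)(r_j'-r_k')}{\theta_j-\theta_k}.
\end{equation}
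The second divided difference of $\beta$ is $\kappa$, and that of $\beta^2$ is $NN'$. For $\{i,j,k\}=\{1,2,3\}$, the Leibniz rule gives $(\beta_i+\beta_k)\kappa+\beta_{ij}\beta_{jk}=NN'$. Therefore
\begin{align}
\label{kappa_one}(\theta_i-\theta_k)\kappa&=\beta_{ij}-\beta_{jk},\\
\label{kappa_two}2\beta_i\kappa&=NN'-\beta_{ij}\beta_{jk}+\beta_{ik}(\beta_{ij}-\beta_{jk}).
\end{align}

We first bound the denominator of $\kappa$. Sort the points according to the three ideals $\mathfrak a_{jk}=(r_j-r_k,\ \theta_j-\theta_k)$ of $K$. These divide $\Delta(a,b)$, so there are $O(X^\epsilon)$ possibilities. By (\ref{difference}), $(\theta_j-\theta_k)\mathfrak a_{jk}^{-1}$ divides $r_j+r_k$. So for two points with the same ideals, (\ref{first_difference}) shows that each $2\beta_{jk}$ is integral. By (\ref{kappa_one}) and (\ref{kappa_two}), $8\kappa\mathfrak g$ is integral, where
\begin{equation}
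\mathfrak g=(\theta_1-\theta_2,\ \theta_2-\theta_3,\ \beta_1).
\end{equation}
The polynomials $\sum_{j<k}(\theta_j-\theta_k)^2$ and $\Delta$ in $a,b$ vanish together only when $P$ has a triple root, that is, at the origin. By the Nullstellensatz there are absolute constants $M_1,n\ge1$ such that $M_1a^n,M_1b^n\in\mathfrak g$. Let $\nu$ be a valuation of $K$ above some prime, and put $\mu=(\nu(\mathfrak g)-\nu(M_1))/n$. Suppose $\mu>0$. Then $\nu(a),\nu(b)\ge\mu$, and $P(a,b;\theta_1)=0$ gives $\nu(\theta_1)\ge\mu/3$. Since $\beta_1^2=(c-N\theta_1)(c'-N'\theta_1)$, one of these two factors has valuation at least $\nu(\mathfrak g)\ge\mu$. So one of $c,c'$ has valuation at least $\mu/3$, and (ii) gives $\mu\le3\nu(M)$. Thus $\mathfrak g$ divides $M_1M^{3n}$, and
\begin{equation}\label{denominator}
8M_1M^{3n}\kappa\in\zed.
\end{equation}

Next we make $\kappa$ small. Put $t=c/N$. Then $t,\theta_j\ll T^{2\ell}$, and (iii) gives $|t-\theta_j|\ge X^{-O(1)}$. Given $0<\eta\le1$, the possible values of $t$ can therefore be covered by $O(\eta^{-1}\log X)$ real intervals, each of length at most $\eta$ times its distance from $\{\theta_1,\theta_2,\theta_3\}$. Sort the points further according to the interval, and according to the continuous branches of the three square roots on it for which $r_j=\sqrt N\sqrt{t-\theta_j}$. The function $q(t)=\sqrt{t-\theta_j}-\sqrt{t-\theta_k}$ does not vanish, and
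\begin{equation}
\frac{d}{dt}\log q(t)=-\frac1{2\sqrt{t-\theta_j}\sqrt{t-\theta_k}}.
\end{equation}
Hence for two points in the same set, $q(t)/q(t')=e^\lambda$ with $|\lambda|\le\eta/2$. By (\ref{difference}) and (\ref{first_difference}),
\begin{equation}
\beta_{jk}=-\sqrt{NN'}\cosh\lambda=-\sqrt{NN'}\left(1+O(\eta^2)\right).
\end{equation}
Now (\ref{kappa_two}) gives $\beta_i\kappa\ll\eta^2X^2$ for each $i$, while $|\beta_i|\gg X|t-\theta_i|$. The function $\max_i|t-\theta_i|$ of $(a,b,t)$ is continuous, homogeneous of weight $2\ell$, and vanishes only at the origin. It is thus $\gg T^{2\ell}$, and
\begin{equation}\label{kappa_small}
\kappa\ll\eta^2XT^{-2\ell}.
\end{equation}

Take $\eta$ to be a small constant times $\min(1,T^\ell X^{-1/2})$. Then (\ref{denominator}) and (\ref{kappa_small}) force $\kappa=0$. The number of sets is $O(X^\epsilon\eta^{-1})$, as required.
\end{proof}

It remains to treat the pairs $(a,b)$ for which $P$ has a double root.

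\begin{lemma}\label{singular_lemma}
The number of quadruples in $\sS$ with $\Delta(a,b)=0$ is
\begin{equation}
\ll X^{\frac{\ell+6}9+\epsilon}+X^{\frac43+\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a row of (\ref{table}). The quadruple is determined by $s$, $v$ and $N$. By (i) and (\ref{singular_equation}), $0\ne s\ll X^{1/3}$ and $0\ne v\ll X^{1+\ell/3}$, and there is an integer $y\geq 0$ with
\begin{equation}
y^2-v=(\alpha-\alpha')Ns^\ell.
\end{equation}
Fix $s$ and $v$, so that $y$ determines $N$. Since $\gcd(v,s)$ divides $\gcd(a,b,c)$, (ii) shows that $\gcd(v,s^\ell)\ll1$. So $y$ lies in $O(X^\epsilon)$ residue classes modulo $s^\ell$. Also $|y^2-v|\ll X|s|^\ell$, which confines $y$ to an interval of length $O(X|s|^\ell|v|^{-1/2})$. Hence there are $O(X^\epsilon(1+X|v|^{-1/2}))$ choices for $N$.

By (iv), $v$ is cube-full away from $S$. There are $O(Y^{1/3})$ such integers with $|v|\le Y$, and so $\sum|v|^{-1/2}$ converges. Summing over $v$ and $s$ gives $O(X^{1/3+\epsilon}(X^{(\ell+3)/9}+X))$.
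\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Let $(N,a,b,c)\in\sS$ have $\Delta(a,b)\ne0$. We claim that the class of $c-N\theta$ lies in $\sK(a,b)$. Its norm is $w^2$. Let $p\nmid\Delta(a,b)$, so that $\zed_p[\theta]$ is the maximal order of $E\otimes\bQ_p$ and is unramified. If $p=N$, then $c-N\theta$ is a unit above $p$, by (ii). Otherwise it is divisible by at most one prime above $p$, and this prime has degree one. The valuation there equals that of $w^2$, which is even. This proves the claim.

By Lemmas \ref{class_lemma} and \ref{gap_lemma}, the number of quadruples of size $T$ with $\Delta(a,b)\ne0$ is
\begin{equation}
\ll X^\epsilon T^{\ell+3}\left(1+X^{\frac12}T^{-\ell}\right)
=X^\epsilon\left(T^{\ell+3}+X^{\frac12}T^3\right).
\end{equation}
Summing over the powers of two $T\ll X^{1/6}$ gives $O(X^{(\ell+3)/6+\epsilon})$. For $\ell\in\{5,7\}$ the bound of Lemma \ref{singular_lemma} is no larger. By Proposition \ref{reduction_prop},
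\begin{equation}
\sum_{X<N\le2X}r_\ell(N)\ll X^{\frac{\ell+3}6+\epsilon}.
\end{equation}
The theorem follows on summing over dyadic ranges.
\end{proof}

\end{document}
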